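\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\divi}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{subject}{Mathematics Subject Classification}
\newtheorem*{keywords}{Keywords}

\title{Ahlfors' theorem for real surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A map of real varieties is separating if only real points have a real
image. By a theorem of Ahlfors, a real curve has a separating map to
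$\PP^1$ exactly when its real locus bounds in its complex locus. We prove
the birational analogue for all real surfaces with a real point. In the
simply connected case it says that there is a separating rational map to
$\PP^2$ if and only if the real locus is homologous modulo $2$ to a real
algebraic curve. These are also precisely the simply connected surfaces
that are birational to a hyperbolic surface in $\PP^3$.
\end{abstract}

\begin{subject}
14P25; 14E05; 14H51
\end{subject}

\begin{keywords}
real surface, separating map, real fibered morphism, hyperbolic polynomial
\end{keywords}

\section{Introduction}

Let $X$ be a smooth, projective, geometrically irreducible real variety
with $X(\R)\neq\emptyset$. If $X$ is a curve, Ahlfors \cite{Ahl} proved that
a morphism $f:X\to\PP^1$ with $f^{-1}(\PP^1(\R))=X(\R)$ exists if and only
if $X(\R)$ disconnects $X(\C)$. Gabard \cite{Gab} improved the bound on the
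least degree of such a morphism, and Coppens \cite{Cop} determined all the
values of this least degree, the separating gonality.

In higher dimension the existence problem itself is open. Kummer and
Shamovich \cite{KS} showed that a finite morphism $X\to\PP^n$ of this kind
is unramified along $X(\R)$. For $n\geq2$ this forces $X(\R)$ to consist of
spheres and projective spaces. Kummer, Le Texier and Manzaroli \cite{KLM}
classified such morphisms on del Pezzo surfaces. They point out that no
characterization like that of Ahlfors is known beyond curves, and they
mention Viro's surfaces of type I \cite{Vir} as a possible approach. These
are the surfaces whose real locus is homologous modulo $2$ to zero or to a
hyperplane section.

Ahlfors' theorem is a statement about function fields: it says which ones
are totally real extensions of $\R(x)$. We solve the problem for surfaces
in this form.

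\begin{definition}
A dominant rational map between real varieties of the same dimension is
\emph{separating} if, on some dense Zariski open set, every point with a
real image is real.
\end{definition}

\begin{theorem}\label{main}
Let $X$ be a smooth, projective, geometrically irreducible real surface
with $X(\R)\neq\emptyset$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a separating rational map $X\dashrightarrow\PP^2$.
\item[(ii)] $X$ is birational over $\R$ to a hyperbolic surface in $\PP^3$.
\item[(iii)] There are a reduced real divisor $D$ on $X$ and a class
\[
\lambda\in H^1\bigl(X(\C)\setminus(X(\R)\cup D(\C)),\Z/2\bigr)
\]
which is invariant under complex conjugation and non-zero on all small
circles around $X(\R)\setminus D(\C)$.
\end{enumerate}
If $H_1(X(\C),\Z/2)=0$, they are also equivalent to the following.
\begin{enumerate}
\item[(iv)] The class of $X(\R)$ in $H_2(X(\C),\Z/2)$ is the class of a
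real divisor.
\end{enumerate}
\end{theorem}

A surface in $\PP^3$, possibly singular, is \emph{hyperbolic} if all real
lines through some real point outside it meet it in real points only. Real
divisors may be zero, and their geometric components need not be real.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] Every simply connected M-surface is birational to a hyperbolic
surface.
\item[(b)] A smooth real surface in $\PP^3$ with real points and geometric
Picard number one has a separating rational map to $\PP^2$ if and only if
it is of type I in Viro's sense.
\item[(c)] A quartic as in (b) whose real locus is a sphere has no such map,
of any degree.
\end{enumerate}
\end{corollary}

The double plane branched along a smooth positive sextic is a K3 surface
whose real locus is a sphere, and its map to $\PP^2$ is separating. By
\cite{Nik} it is equivariantly diffeomorphic to the quartics in (c). So,
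unlike for curves, the answer depends on the Hodge structure and not only
on the topology. Our proof gives no bound on the degree of the map, and it
leaves dimension three and higher open.

The main point is that (iii) implies (i). We fiber $X$ in curves $X_t$ over
a line whose real locus is the circle $|t|=1$. The real fibers need not be
separating curves, but Abel's theorem provides separating maps on the
surfaces $X_t\times\PP^1$, depending analytically on $t$. We restrict them
to the graph $\tau=B(t)^k$, where $\tau$ is the coordinate on $\PP^1$, $B$
is a Blaschke product and $k$ is large. Inside the disc this graph is close
to $\tau=0$. Condition (iii) lets us extend the part of the construction
that lies over $\tau=0$ to the whole disc. After a small correction, the
restricted map is then algebraic.

Substituting a high power in this way is a known device in the theory of
analytic discs, see e.g.\ \cite{FG}. Cohomological conditions of a similar
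nature to (iii) govern sums of squares on varieties without real points
\cite{BW}.

\section{Notations and preliminaries}

A bar denotes the conjugate of a divisor, section or function, so that
$\bar f(x)=\overline{f(\bar x)}$. The coordinates $t,\tau,\psi$ on $\PP^1$
satisfy $\bar t=1/t$, $\bar\tau=1/\tau$, $\bar\psi=1/\psi$. In these
coordinates the real locus is the unit circle $\T$, and $\Delta$ is the
closed unit disc. An \emph{oval} is any component of the real locus of a
smooth curve. ``Almost all'' means all but finitely many.

A finite separating morphism of smooth varieties is open, so it sends no
non-real point to a real point. It is unramified at real points
\cite[Theorem 2.19]{KS}. Hence on projective varieties it stays separating
under small real deformations.

A real function on a curve whose zeros and poles are simple, real and
alternate on each oval is separating, as one sees by counting real
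preimages. If they are all double and the function is non-negative on the
real locus, the same count shows that the preimage of $[0,\infty]$ is real.

Let $M$ and $M^+\subset M$ be the fields of germs of meromorphic functions
along $\T$ and along $\Delta$. Let $K\subset M$ be the fixed field of
conjugation. A variety over $K$ specializes to a real variety at almost all
$t\in\T$. A \emph{weight} is a non-zero polynomial $\mu\in\C[t]$. The sets
\[
\{v' : |v'-v|\leq|\mu| \text{ on }\T\}
\]
are a basis of neighborhoods of $v$ for a topology on $M^n$, and ``close''
will refer to it. Rational maps are continuous where they are defined, and
non-empty open subsets of $K^n$ are Zariski dense. Moreover $\C(t)$, and
hence $M^+$, is dense in $M$: subtract from $v/\mu$ its polar parts on $\T$
and truncate the Laurent series.

\begin{lemma}\label{weight}
Let $Z$ be $\T$ or $\Delta$, and let $v$ be a vector of meromorphic germs
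along $Z$. Let $O\subset Z\times\C^n$ be globally subanalytic, and assume it
contains a relative neighborhood of $(t,v(t))$ for almost all $t$. Then
there is a weight $\mu$ such that $(t,v')\in O$ whenever $\mu(t)\neq0$ and
$|v'-v(t)|\leq|\mu(t)|$.
\end{lemma}

\begin{proof}
Let $\delta(t)$ be the minimum of $1$ and the distance from $v(t)$ to the
complement of the fiber $O_t$. Take the infimum of $\delta$ over the points
at distance at least $s$ from the finite exceptional set. This is a positive
globally subanalytic function of $s$, so it is at least $cs^N$ for some
$c,N>0$ (see \cite{DM}).
\end{proof}

All conditions considered below are semialgebraic in $t$, in $v'$ and in
the values of finitely many germs, so the lemma applies to them. In
particular, an open condition that holds for $v$ at almost all $t\in\T$
does so for all $v'$ close to $v$.

\begin{lemma}\label{pencil}
After blowing up $X$, there is a real morphism $\pi:X\to\PP^1$ with the
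following properties.
\begin{enumerate}
\item The real fibers are smooth and irreducible, except possibly
$X_{t_0}=C+E_1+\dots+E_m$. Here $C$ is smooth and irreducible, and the $E_j$
are disjoint real smooth rational curves, each meeting $C$ transversally in
three points, all real.
\item There is a birational morphism to a smooth projective surface $X'$
which contracts the $E_j$ and is otherwise bijective on real points. Each
component of $X'(\R)$ contains the real locus of a $(-1)$-curve that is a
real section of $\pi$ disjoint from the $E_j$.
\item There is a continuous function $\varrho:X(\R)\to[0,1]$ which maps each
oval of $C$ and of a smooth real fiber onto $[0,1]$. It takes a constant
value in $(0,1)$ on each $E_j(\R)$ and is strictly monotone on $C(\R)$ near
the nodes. Away from the $E_j$ and the levels $0,1$, the pair $(\pi,\varrho)$
is a system of local coordinates. The level sets that miss the $E_j$ are
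smooth curves transverse to the fibers. Oriented by $\pi$, they are torsion
in $H_1(X(\C),\Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every closed surface is a branched covering of $\PP^2(\R)$ with all branch
points of local degree $3$. This is clear for $\PP^2(\R)$ and $S^2$, and the
torus is a cyclic triple cover of $S^2$. Given two such coverings, slit one
sheet of each and one sheet of $S^2$ over a small arc, and reglue
cyclically. This gives their connected sum.

Take such a covering $h:X(\R)\to\PP^2(\R)$, with branch values of the form
$(0:1:c)$, $c\neq0$. We may assume that at each branch point, in a smooth
coordinate $\zeta$,
\[
h=(\operatorname{Re}\zeta^3:|\zeta|^2:c|\zeta|^2+\operatorname{Im}\zeta^3).
\]
Then $h=(p:q:h_2)$ for three smooth sections of the orientation bundle of
$X(\R)$, which is the real part of the canonical bundle.

By Weierstrass approximation with interpolation, replace $p,q$ by
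$C^4$-close algebraic sections of a high twist of the canonical bundle by an
ample divisor without real points. Keep their $3$-jets at the branch points,
and choose them general otherwise. The new $h$ is still a local
diffeomorphism away from the branch points, with the same leading terms
there. The other base points of the pencil $p/q$ are simple. Its real
members are singular only at the branch points, because a non-real
singularity on some real member is a condition of real codimension one.

Blow up the simple base points and the branch points. On the exceptional
curve $E_j$ over a branch point, $p/q$ vanishes simply and has two conjugate
simple base points. Blow these up too, and put $\pi=p/q$. Let $X'$ be the
blow-up at the real simple base points only. Let $\varrho$ be the normalized
distance from $h(x)$ to $(0:0:1)$.

A level set $\varrho=c$ with $0<c<1$ bounds the preimage of a disc in the
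original real locus. Twice an extreme level is homologous to a nearby level.
Blowing up does not change $H_1(X(\C),\Z)$, so the last assertion follows.
\end{proof}

We need a stable way to certify that a map is separating. A \emph{system}
consists of sections $\gamma_1,\gamma_2,r_1,r_2,b_1,b_2$ of six line bundles
such that, for a fixed integer $\nu$,
\[
f_1=\frac{\gamma_1r_1}{\gamma_2r_2},\qquad
f_2=\frac{b_2}{b_1\gamma_1\gamma_2(\gamma_2r_2)^\nu}
\]
are rational functions. Write each $f_1^if_2^j$ as a quotient of coprime
monomials in the six letters. We say it is \emph{defined} at a point if its
numerator and denominator do not both vanish there. A point is
\emph{detected} if some $f_1^if_2^j$ is defined there and takes a value in
$\C\setminus\R$.

A real system on a smooth projective real surface is \emph{good} if all
non-real points are detected, and at each real point two of the
$f_1^if_2^j$ are defined and give a local isomorphism to $\PP^1\times\PP^1$.
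Goodness survives small real deformations of the surface and the system.
Near the real locus this follows from the local isomorphisms, and elsewhere
from compactness.

Consider $\PP^1\times\PP^1$ with conjugate coordinates $y,\bar y$, so that
its real locus is a sphere. Let $U$ be its blow-up at the real points
$y=0,\infty,e^{\pm i\pi/3}$. The function
\[
f_1=\frac{y\bar y-y-\bar y}{y+\bar y-1}
\]
makes $U$ a conic bundle, whose fiber class we call $F_U$. Its singular real
fibers lie over $0$ and $\infty$. Let $\gamma_1,\gamma_2$ be equations of
the exceptional curves $N_1,N_2$ over $y=0,\infty$. Let $r_1,r_2$ be
equations of the other components of these two fibers, scaled so that
$f_1=\gamma_1r_1/\gamma_2r_2$.

\begin{lemma}\label{conic}
Let $\mathcal G$ be a coherent sheaf on $U_K$. These four sections can be
completed to a good system on $U$, where $b_i$ is a section of a line bundle
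$\mathcal B_i$ in the span of $K_U,N_1,N_2,F_U$ and
$H^1(\mathcal G\otimes\mathcal B_i)=0$.
\end{lemma}

\begin{proof}
Take $n$ so large that the twists of $\mathcal G$ by $-nK_U$ and by
$-nK_U+N_1+N_2$ have no higher direct images under $f_1$. On each real fiber
we choose divisors of these two classes, said to be of the first and second
kind.

On $N_i(\R)$ minus the node, take $n$ points of the first kind alternating
with $n-1$ of the second. On the other component, take $n+1$ of the second
kind alternating with $n$ of the first. Extend these divisors continuously
to nearby fibers. There they alternate, on both sides of the singular fiber.
Alternating configurations on a circle form a connected space, so we can
extend them to all real fibers.

By Weierstrass approximation, we may assume that the two families are cut
out by real sections $b_1$ of $-nK_U+k_1F_U$ and $b_2$ of
$-nK_U+N_1+N_2+k_2F_U$. Multiplying by positive binary forms makes $k_1,k_2$
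as large as we wish, and this gives the vanishing. Put $\nu=k_2-k_1$.

Points on non-real fibers are detected by $f_1$. On each component of a real
fiber, some $f_1^if_2$ is defined everywhere and has alternating simple real
zeros and poles. On $N_1$, for example, it is $b_2r_1/b_1$ up to a unit. So
it detects the non-real points, and together with $f_1$ it gives coordinates
at real points other than nodes. At a node, the functions attached to the
two components are coordinates.
\end{proof}

Let $\F$ be the first Hirzebruch surface, with homogeneous coordinates
$\psi_0,\psi_1$, $\gamma_1,\gamma_2$. Here $\psi=\psi_0/\psi_1$ is the ruling
and $\gamma_1/(\gamma_2\psi_1)$ is a rational function. The real structure
is $\bar\psi_0=\psi_1$, $\bar\gamma_i=\gamma_i$. So a point is real exactly
when
\begin{equation}\label{realF}
|\psi|=1\quad\text{and}\quad
\gamma_1^2/(\gamma_2^2\psi_0\psi_1)\in[0,\infty].
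\end{equation}
Let $u_1,u_2$ be forms in $\psi_0,\psi_1$ of degrees $\kappa$ and $\kappa+1$
such that $u_1\bar u_2$ has simple roots, all in $|\psi|<1$. Put
\begin{equation}\label{ri}
\begin{aligned}
r_1&=\gamma_1u_1\bar u_1-\gamma_2(u_1\bar u_2+\bar u_1u_2),\\
r_2&=\gamma_1(u_1\bar u_2+\bar u_1u_2)-\gamma_2u_2\bar u_2 .
\end{aligned}
\end{equation}

\begin{lemma}\label{hirz}
The intersections
\begin{equation}\label{centers}
\{\gamma_1=r_2=0\},\qquad\{\gamma_2=r_1=0\},\qquad\{r_1=r_2=0\}
\end{equation}
are transversal, and the last consists of real points. On the blow-up $V$ of
$\F$ at these points, $y=\gamma_1u_1/(\gamma_2u_2)$ defines a finite
separating morphism $V\to U$. The curves $\gamma_i=0$ and $r_i=0$ of $U$
pull back to the strict transforms of the curves with the same names.
\end{lemma}

\begin{proof}
The function $y/\bar y=u_1\bar u_2/(\bar u_1u_2)$ is a Blaschke product of
degree $2\kappa+1$ in $\psi$. Hence $(y,\bar y)$ is separating of that
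degree. The first two sets are $\{\gamma_1=u_2\bar u_2=0\}$ and
$\{\gamma_2=u_1\bar u_1=0\}$. They are the base points of $y$ and $\bar y$,
all simple.

After blowing them up, the scheme-theoretic preimages of $(0,0)$ and
$(\infty,\infty)$ are the curves $\gamma_1=0$ and $\gamma_2=0$. So the map
lifts to the blow-up of these two points. The lift is finite, since
$y/\bar y$ is non-constant on horizontal curves and $y$ or $\bar y$ is
non-constant on each fiber component.

The points $e^{\pm i\pi/3}$ therefore have $4\kappa+2$ distinct real
preimages. This is the intersection number of $r_1=0$ and $r_2=0$, so they
form the third set. Finally, substituting $y$ in $f_1$ gives
$\gamma_1r_1/\gamma_2r_2$.
\end{proof}

\section{Proof of the theorem}

Conditions (i), (ii) and (iii) are birationally invariant. We start with the
easy implications.

Assume (i). On a dense Zariski open set the map is a separating \'etale map
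$(f_1,f_2)$ to the affine plane. Then
$(\operatorname{Im}f_1,\operatorname{Im}f_2)$ vanishes transversally and
exactly on the real locus, and changes sign under conjugation. The pull-back
of the generator of $H^1(\R^2\setminus0,\Z/2)$ gives (iii).

Suppose $H_1(X(\C),\Z/2)=0$. By duality, the group in (iii) is the group of
$2$-cycles on $X(\R)\cup D(\C)$ that bound in $X(\C)$. The cycles containing
all of $X(\R)$ are the sums of $X(\R)$ and of components of $D_\C$. So (iii)
and (iv) are equivalent.

Projection from a point shows that (ii) implies (i). Conversely, let
$z_1,z_2$ be the Cayley transforms of $f_1,f_2$, so that $\bar z_j=1/z_j$.
Choose $\theta$ integral over $\C[z_1,z_2]$ such that $\theta-\bar\theta$
generates $\C(X)$ over $\C(z_1,z_2)$. For $n$ large and $\epsilon>0$ small,
\[
z_3=\frac{1+\epsilon\theta}{(z_1z_2)^n(1+\epsilon\bar\theta)}
\]
is also a generator, and $\bar z_3=1/z_3$. On the normalization of $\C^2$ in
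$\C(X)$, the function $1/z_3$ is holomorphic over $\Delta^2$ and has modulus
one over $\T^2$. Hence $|z_3|\geq1$ over $\Delta^2$.

Undoing the Cayley transforms, we see that $X$ is birational to the zero set
of a real polynomial with no zeros in the product of three upper half
planes. The homogenization of such a polynomial is hyperbolic with respect
to $(1,1,1,0)$ by \cite[Proposition 1.1]{BB}. This gives (ii).

\medskip
From now on we assume (iii), and we take $\pi$ as in Lemma \ref{pencil},
with coordinate $t$ on the base. Let $A$ be the generic fiber, of genus $g$,
regarded over $K$, $M$ or $M^+$. Let $X^\T$ and $X^+$ be the germs of
$X(\C)$ along $\pi^{-1}(\T)$ and $\pi^{-1}(\Delta)$, and let $X^-$ be the
conjugate of $X^+$. By relative GAGA, divisors and line bundles on $X^\T$
and $X^+$ define such objects on $A_M$ and $A_{M^+}$.

We write $\sim$ for linear equivalence on $A_M$. We write $\equiv$ for linear
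equivalence modulo restrictions of real algebraic line bundles on $X$. Fix
a real section $e$ of $\pi$.

\subsection*{Step 1. Two alternating divisors}

An \emph{alternating pair} consists of disjoint smooth closed curves
$\Gamma_+,\Gamma_-$ in $X(\R)\setminus\bigcup E_j$, not necessarily
connected. They must be transverse to the fibers, and their points must
occur and alternate on every oval of $C$ and of the smooth real fibers.
Real analytic pairs complexify to divisors on $X^\T$.

Let $o_t$ be the chain $X_t(\R)$ with all arcs oriented from $\Gamma_+$ to
$\Gamma_-$. Let $\Omega_t$ be the space of real sections of the dualizing
sheaf of $X_t$. These spaces form a real analytic bundle on $\T$. A non-zero
element of $\Omega_t$ has at most $2g-2$ zeros outside the $E_j$. For
$t\neq t_0$ define $\Phi(t)\in\Omega_t^*$ by
$\Phi(t)(\omega)=\int_{o_t}\omega$.

The section $\Phi$ extends across $t_0$, analytically in $t$ and in the
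positions of the points. Indeed, for real $t\neq t_0$ near $t_0$, a small
tubular neighborhood of $E_j$ meets $X_t$ in a sphere with three holes. The
real locus cuts it into two hexagons. At each hole $o_t$ enters once and
leaves once, in a way prescribed by the orientation of $C(\R)$. So the three
real arcs are oriented as sides of one hexagon. Their integral equals an
integral over three boundary half circles, and these are the same on both
sides of $t_0$. At $t_0$ we obtain the principal value on $C(\R)$, since the
residue terms are purely imaginary and the total is real.

\begin{lemma}\label{alt}
There is a real analytic alternating pair with $\Phi=0$ and
$\deg\Gamma_\pm>2g-2$, not containing $e$, such that
$\ell\Gamma_-\sim\mathcal A+\bar{\mathcal A}$ for some $\ell\geq1$ and
$\mathcal A\in\Pic X^+$.
\end{lemma}

\begin{proof}
\emph{A smooth solution.} Orient the fibers by $d\varrho$. Choose a band
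$W=\varrho^{-1}(I)$, where $I\subset(0,1)$ is a closed interval and $W$
misses the $E_j$.

There is a smooth $\theta:X(\R)\to[0,1]$, equal to $1$ near the $E_j(\R)$ and
to $0$ near $W$ and the extreme levels, such that the functionals
$\omega\mapsto\int_{X_t(\R)}\theta\omega$ are uniformly as small as we wish.
To get it, take narrow even bumps on $C(\R)$ at the nodes, whose principal
values are small. Extend them to $X(\R)$ and multiply by a narrow cutoff
function of $t$.

Divide $[0,1]$ into $n$ equal intervals. Over those within a small fixed
distance of some $\varrho(E_j)$, keep the orientation $d\varrho$. On each
fiber arc over any other interval, reverse it on the initial fraction
$(1-\theta)/2+1/n$, where $\theta$ is evaluated at the initial point. The
sources and sinks form an alternating pair, and $\Gamma_-$ is a union of
level sets of $\varrho$. As $n\to\infty$, $\Phi$ converges uniformly to the
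functional above, up to the small error caused by the excepted levels.

Now fix a real analytic metric and a non-zero bump function $\chi(\varrho)\geq0$
supported in $W$. For $\omega'\in\Omega_t$, move the points of $\Gamma_+$
along $X_t(\R)$ by $\chi/n$ times the vector dual to $\omega'$. The derivative
of $\Phi(t)$ with respect to $\omega'$ is a Riemann sum. It converges to a
definite bilinear form on $\Omega_t$, uniformly for $t\in\T$ and $\omega'$
in a fixed small ball. The inverse function theorem therefore gives a smooth
pair with $\Phi=0$ and $\deg\Gamma_\pm>2g-2$.

\emph{Analytic solutions.} The form $\sum_{p\in\Gamma_+\cap
X_t}\omega(p)\omega'(p)$ is definite. Apply the same correction, without the
factor $\chi/n$, to an analytic approximation of $\Gamma_+$. This shows that
\emph{every} analytic curve near $\Gamma_-$ belongs to an analytic pair with
$\Phi=0$. We may take $e$ to be one of the sections in the level $\varrho=0$.
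It is then disjoint from $\Gamma_+$, and we move $\Gamma_-$ so that it does
not contain $e$.

\emph{The class of $\Gamma_-$.} Consider the Mayer--Vietoris sequence
\[
\Pic X^+\oplus\Pic X^-\longrightarrow\Pic X^\T
\stackrel{\partial}{\longrightarrow}H^2(X(\C),\OO^*).
\]
The image of $\partial\Gamma_-$ in $H^3(X(\C),\Z)$ is dual to the real curve
$\Gamma_-$, so it is torsion. Conjugation exchanges $X^+$ and $X^-$. Hence a
multiple of $\partial\Gamma_-$ is $\exp\xi$ for some $\xi\in H^2(X_\C,\OO)$
with $\bar\xi=-\xi$.

Move $\Gamma_-$ along the fibers. The pairing of $\xi$ with a holomorphic
$2$-form changes by a fixed non-zero multiple of the integral of that form
over the strip swept out. No non-zero $2$-form vanishes along $\Gamma_-$,
because $\deg\Gamma_->2g-2$. So $\xi$ fills an open subset of the
anti-invariant subspace.

The image of $H^2(X(\C),2\pi i\mathbb Q)$ is dense in $H^2(X_\C,\OO)$ and
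stable under conjugation. We can therefore make $\partial\Gamma_-$ torsion.
A multiple of $\Gamma_-$ is then $\mathcal A_1+\bar{\mathcal A}_2$ with
$\mathcal A_i\in\Pic X^+$. Adding the conjugate relation finishes the proof.
\end{proof}

Since $\Phi=0$, Abel's theorem gives a function on each smooth real fiber
with divisor $2\Gamma_+-2\Gamma_-$. Its usual proof \cite[\S20]{For} also
gives a single-valued logarithm outside $X_t(\R)$, which jumps by $2\pi i$
across $o_t$. If $u$ is the imaginary part of this logarithm, then
$u(x)+u(\bar x)$ has no jump. It is bounded and harmonic, hence constant.
So the function has constant argument on $X_t(\R)$.

It follows that $2\Gamma_+\sim2\Gamma_-$, and that the function $R\in K(A)$
with this divisor and $R(e)=1$ is non-negative on $X(\R)$. On $X^\T$ the
vertical part of its divisor has degree zero on each $E_j$. It is therefore
a sum of full fibers, with even multiplicities. We remove them by a
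non-negative factor from $K$. Then $R:X^\T\to\PP^1$ is holomorphic, and
\begin{equation}\label{cheb}
R^{-1}([0,\infty])\cap\pi^{-1}(\T)\subset X(\R)\cup\textstyle\bigcup E_j .
\end{equation}
The monodromy of $\sqrt R$ along a loop in a smooth real fiber is the parity
of the number of its crossings with $X_t(\R)$.

\subsection*{Step 2. A divisor defined over the disc}

This is the only place where (iii) is used.

\begin{lemma}\label{alpha}
There is a reduced effective divisor $\alpha=\alpha_1+\alpha_2$ on $A$, with
$\alpha_1,\alpha_2$ effective and defined over $M^+$ and with
$\alpha\cap\bar\alpha=\emptyset$, such that
\begin{equation}\label{classes}
\alpha-\bar\alpha\sim\Gamma_+-\Gamma_-,\qquad 2\alpha\equiv0,\qquad
\alpha_1+\bar\alpha_1\equiv\ell\Gamma_- .
\end{equation}
For $t\in\T$, the values of $R$ on $\alpha$ stay in a compact subset of
$\C\setminus[0,\infty)$.
\end{lemma}

\begin{proof}
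Add fibers to $D$ so that the pair $(X,D)$ is topologically locally trivial
over the rest of the base. The restrictions of $\lambda$ to $|t|<1$ and to
$|t|>1$ give two conjugate classes $\lambda^+,\lambda^-$ on $X_t\setminus D$,
for almost all real $t$.

Push a loop in $X_t\setminus D$ to both sides of $\T$. The resulting cylinder
meets $X(\R)$ where the loop crosses $X_t(\R)$. Hence $\lambda^++\lambda^-$
is the monodromy class of $\sqrt R$. So the double covering given by
$\lambda$ over $|t|<1$ glues to the double covering given by $\lambda$,
twisted by $\sqrt R$, over $|t|>1$.

We obtain a double covering of $X^+\setminus D$, and it extends to a normal
branched covering of $X^+$. The odd part of its structure sheaf is a line
bundle $\mathcal M$ whose square is the ideal of the branch curve. The
horizontal part of that curve consists of the components of $D_\C$ around
which $\lambda$ is non-zero. This is a real divisor, so $2\mathcal M\equiv0$.
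On almost every real fiber, $\mathcal M-\bar{\mathcal M}$ is the flat bundle
with monodromy $\lambda^++\lambda^-$. Thus
$\mathcal M-\bar{\mathcal M}\sim\Gamma_+-\Gamma_-$.

It remains to find $\alpha_1\equiv\mathcal A$ and
$\alpha_2\equiv\mathcal M-\mathcal A$ whose closures miss
$X(\R)\cup\bigcup E_j$. The last assertion then follows from \eqref{cheb}.

Let $\mathcal N\in\Pic X^+$. We have $E_j^2=-3$, and a pair of conjugate
exceptional sections meets $E_j$ twice. So after a real algebraic twist,
$\mathcal N$ is trivial on all $E_j$ and defines a complex line bundle on
$X'(\R)$. Each component of $X'(\R)$ has $H^2(\,\cdot\,,\Z)=\Z/2$, generated
by the class of a real $(-1)$-curve. After a further twist, therefore, this
bundle has a continuous section without zeros.

Let $G$ be a very ample real divisor on $X'$ without real points. For $n$
large, $\mathcal N(nG)$ is generated by global sections and has no $H^1$ on
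every real fiber. By base change and Cartan's Theorem A, finitely many
sections over $X^+$ generate it along $X(\R)$. Write the continuous section
as a combination of these. By Stone--Weierstrass we can approximate the
coefficients on $X'(\R)$ by regular functions on $X'_\C\setminus G$. The zero
divisors of general such approximations have the required properties.
\end{proof}

Put $d=\deg\alpha$. \emph{We may assume that $\deg\Gamma_->d+1$.} To see
this, use $x=R/R(e)-1$ as a local coordinate at $e$. Take monic real
polynomials $p_\pm$ of large degree $n$, with simple, real, non-zero,
alternating roots, the smallest root belonging to $p_-$.

Since $\deg\Gamma_\pm>2g-2$, there are functions $h_\pm$ with poles bounded
by $\Gamma_\pm+ne$ whose principal part at $e$ is that of
$\epsilon^nx^{-n}p_\pm(x/\epsilon)$. We let them depend linearly on this
principal part. For small $\epsilon>0$, the section $1+h_\pm$ of
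$\Gamma_\pm+ne$ has one real zero near each point of $\Gamma_\pm$. It has $n$
more near $x=\epsilon c$, where $c$ runs through the roots of $p_\pm$. The two
sets of zeros alternate.

By Lemma \ref{weight} we can take $\epsilon=\mu\bar\mu$ for a weight $\mu$.
Replace $R$ by $R(1+h_+)^2/(1+h_-)^2$, and $\Gamma_\pm$ by the new zero
divisors. This adds $ne$ to both classes, and Lemma \ref{alpha} remains true.
From now on we use \eqref{cheb} only for almost all $t$, where it also
remains true.

By \eqref{classes} there is $w\in M(A)$ with divisor
$\Gamma_+-\Gamma_-+\bar\alpha-\alpha$. The quotient $w\bar w/R$ is a
non-negative element of $K$, hence of the form $c\bar c$. So we may assume
$w\bar w=R$.

Let $\zeta_1,\dots,\zeta_d$ be the square roots, in the upper half plane, of
the values of $R$ on $\alpha$. For $n\geq1$ the polynomial
\[
P(x)=\prod_j\bigl((x-\zeta_j)(x+\bar\zeta_j)\bigr)^{n\ell}
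\]
has coefficients in $M$, by the last assertion of Lemma \ref{alpha}. Its even
part is real and its odd part is purely imaginary. Write
$iP_{\rm odd}/P_{\rm even}=x\chi_n(x^2)$. This function is a Cayley transform
of $P/\bar P$, so it is real only for real $x$. Put
\[
w_n=w\,\chi_n(R),\qquad R_n=w_n\bar w_n=R\,\chi_n(R)^2 .
\]
Then $R_n=-1$ on $\alpha+\bar\alpha$, and $R_n^{-1}([0,\infty])=X_t(\R)$ on
almost all real fibers. Moreover
\[
\divi w_n=\Gamma_+^n-\Gamma_-^n+\bar\alpha-\alpha,
\qquad\Gamma_-^n\sim2n\ell d\,\Gamma_- ,
\]
where $\Gamma_\pm^n$ are disjoint effective real divisors and $\Gamma_-^n$ is
given by $P_{\rm even}(\sqrt R)=0$.

\subsection*{Step 3. Good systems on $A\times\PP^1$}

Let $S$ be the blow-up of $A\times\PP^1$ at $\alpha\times\{0\}$ and
$\bar\alpha\times\{\infty\}$, with $\tau$ the coordinate on $\PP^1$. It is
defined over $K$, and its part $\tau\neq\infty$ is defined over $M^+$. The
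fiber $\Sigma$ over $\tau=0$ consists of a copy $\sigma$ of $A$ and $d$
exceptional curves. We write $Q$ for any one of these curves.

Let $H_j$ be the strict transform of $\alpha_j\times\PP^1$, and put
$H=H_1+H_2$. Define
\[
z=w_n\tau,\qquad\psi=z/\bar z=(w/\bar w)\tau^2 .
\]
The divisor of $\psi$ is $2(\sigma+\bar H)-2(\bar\sigma+H)$, so $\psi$ is a
morphism to $\PP^1$. Let $F$ be its fiber class, and write
$\psi=\psi_0/\psi_1$ with conjugate sections of $F$. The fibers over
$\psi\neq0,\infty$ are unramified double coverings of $A$. On each $Q$, the
function $z$ is a coordinate with zero on $\sigma$ and pole on $H$, and
$\psi=-z^2$.

Call a real line bundle on $S$ \emph{admissible} if, up to exceptional
divisors, it is $\Lambda\boxtimes\OO(2m)$ with $\Lambda\in\Pic X$. By
\eqref{classes}, both $F$ and
\[
N=2\ell d\,(\Gamma_-\times\PP^1)-(2d+2)(H_1+\bar H_1)-2(H_2+\bar H_2)
\]
are admissible. The bundle $N$ is positive on the $(-1)$-curves in
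$H+\bar H$. It is positive on all other components of fibers of $\psi$
because $\deg\Gamma_->d+1$. Hence $N+cF$ is ample for some even $c\geq2d+2$.

Put $L=n(N+cF)$. By Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz},
which is Serre vanishing uniformly in nef twists, we can fix $n\geq2$ such
that
\begin{equation}\label{fujita}
H^1(S,L+jF-\Sigma-\bar\Sigma)=0\quad\text{for all }j\geq0 .
\end{equation}
We also take $n$ so large that $L-\Sigma-\bar\Sigma$ is very ample and
$L\cdot\sigma\geq2g+d$.

Let $\gamma_2^0$ be a real section of $L$ with divisor
\[
\Gamma_-^n\times\PP^1+nc(\sigma+\bar\sigma+H+\bar H)
-n(2d+2)(H_1+\bar H_1)-2n(H_2+\bar H_2).
\]
Then $\gamma_1^0=z\psi_1\gamma_2^0$ is a real section of $L+F$. Together with
$\psi_0,\psi_1$ these sections map $S$ to $\F$, without base points on the
fibers $|\psi|=1$.

For almost all real $t$, this map is separating on each of these fibers.
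Indeed, the function in \eqref{realF} is $z\bar z=R_n$. If it lies in
$[0,\infty]$, the point of $X_t$ is real. Then $|\psi|=1$ gives $|\tau|=1$.

We now perturb the two sections. On $Q$ we have $\gamma_2^0=s_Qz^{nc}$ and
$\gamma_1^0=s_Q\psi_1z^{nc+1}$, where $s_Q$ is a section of $L|_Q$ vanishing
only at $z=\infty$. Take a small weight $\epsilon$. Take general complex
polynomials $g_1,g_2$ of degrees $L\cdot Q+2$ and $L\cdot Q$, depending only
on whether $Q$ lies over $\alpha_1$ or $\alpha_2$. Prescribe on $Q$
\begin{equation}\label{shape}
\begin{aligned}
\gamma_1&=s_Q\psi_1P_1(z), & P_1&=z^{nc+1}+\epsilon(t)g_1(z),\\
\gamma_2&=s_QP_2(z), & P_2&=z^{nc}+\epsilon(t)g_2(z).
\end{aligned}
\end{equation}
After scaling $\epsilon$ by a constant, we have
\begin{equation}\label{disc}
|P_1/P_2-z|<1/2\qquad\text{for }|z|=1\text{ and all }t\in\Delta .
\end{equation}

Extend $\gamma_1,\gamma_2$ to $\sigma$ without common zeros. Then use
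\eqref{fujita} to extend them to real sections on $S$. At both stages choose
them close to $\gamma_1^0,\gamma_2^0$ and otherwise general. Their zero
curves are then reduced and meet transversally, away from $\Sigma+\bar\Sigma$.
By a dimension count, there is at most one intersection point on each fiber
of $\psi$.

Let $S'$ be the blow-up of these points. The resulting morphism $S'\to\F$ is
finite, because $L$ has degree at least two on each fiber component. By
Lemma \ref{weight} it is separating for almost all real $t$.

Next take general complex forms $u_1,u_2$ as in Lemma \ref{hirz}, with
$\kappa$ large. Formula \eqref{ri} gives sections $r_1,r_2$ on $S'$. Their
line bundles, twisted by $-\Sigma-\bar\Sigma$, have no $H^1$. This follows
from \eqref{fujita}, since points on distinct fibers of $\psi$ impose
independent conditions on $L+jF-\Sigma-\bar\Sigma$ for large $j$.

On $S'$ the intersections \eqref{centers} are transversal and miss
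$\Sigma+\bar\Sigma$. For the first two this holds because the $u_i$ are
general. For the third it holds because $S'\to\F$ is separating. Let $S''$ be
their blow-up. Then $S''\to V\to U$ is finite, and separating for almost all
real $t$.

Apply Lemma \ref{conic} to the direct image of $\OO(-\Sigma-\bar\Sigma)$, and
pull back. We obtain a system on $S''$ that is good for almost all real $t$.
Regarded on $S$, its members are sections of admissible bundles
$\mathcal L_1,\dots,\mathcal L_6$. They are given by \emph{constant}
polynomials in $\psi_0,\psi_1,\gamma_1,\gamma_2$. Let
\[
v_0\in\mathcal V=\bigoplus_jH^0(\Sigma,\mathcal L_j)
\]
be their restriction to $\Sigma$. We regard the $M$-vector space $\mathcal V$
as an affine space over $K$.

\begin{lemma}\label{lift}
There is a rational map $\mathfrak s$ over $K$ from $\mathcal V$ to the space
of real systems on $S$, regular at $v_0$, with $\mathfrak s(v)|_\Sigma=v$.
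There is a weight $\mu$ such that, for $t\in\T$ with $\mu(t)\neq0$ and
$|v-v_0(t)|\leq|\mu(t)|$, the system $\mathfrak s_t(v)$ comes from a good
system on a blow-up of $S_t$.
\end{lemma}

\begin{proof}
Prescribing a real section on $\Sigma+\bar\Sigma$ is the same as prescribing
an arbitrary section on $\Sigma$. We lift the six components of $v$ in three
stages, each time through the sections already constructed.

First lift $\gamma_1,\gamma_2$ by an affine linear map, using \eqref{fujita}.
Blowing up their common zeros gives a smooth family of surfaces $S'$ over a
Zariski neighborhood of $v_0$.

Next, the vanishing of $H^1$ for $r_1,r_2$ persists in this family. By
cohomology and base change, $r_1,r_2$ extend to it with the prescribed
restrictions. Blowing up \eqref{centers} gives a smooth family of surfaces
$S''$.

Finally, the line bundles of $b_1,b_2$ are combinations of $L$, $F$ and the
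four exceptional divisors. So they extend to this family, and we lift
$b_1,b_2$ in the same way. The relations among the six line bundles are
unchanged. Goodness is open, so Lemma \ref{weight} gives $\mu$.
\end{proof}

\subsection*{Step 4. Extending the restriction to $\Sigma$ over the disc}

\begin{lemma}\label{boundary}
Arbitrarily close to $v_0$ there is $v_1\in\mathcal V$, defined over $M^+$,
which detects every point of $\Sigma_t$ for almost all $t\in\Delta$.
\end{lemma}

\begin{proof}
The curve $\Sigma$, the points $z=0,\infty$ on the curves $Q$, and the
restrictions of $L$ and $F$ are defined over $M^+$. The restriction of
$(\psi_0,\psi_1,\gamma_1,\gamma_2)$ to $\Sigma$ is determined by three data:
\begin{itemize}
\item the coordinate $z$ on the curves $Q$;
\item the nowhere vanishing section $\psi_1|_\sigma$;
\item the pair $(\gamma_1/\psi_1,\gamma_2)\in H^0(\sigma,L)^2$, subject to
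$P_2(0)\gamma_1/\psi_1=P_1(0)\gamma_2$ on $\alpha$.
\end{itemize}
Indeed $\psi_0=0$ on $\sigma$. On $Q$, the sections $\psi_1$ and $s_Q$ vanish
only at $z=\infty$, so they are determined by their values at the node. The
rest is given by $\psi_0=-z^2\psi_1$ and \eqref{shape}.

Each datum lies in a vector space defined over $M^+$. Replace the data by
close ones defined over $M^+$, keeping $P_1$ and $P_2$. For almost all
$t\in\Delta$ we obtain a morphism $\Sigma_t\to\F$ that avoids the points
\eqref{centers}.

Its image contains no real point. On $\sigma$ we have $\psi=0$. On $Q$, the
condition $|\psi|=1$ means $|z|=1$. There the function in \eqref{realF} equals
$-(P_1/zP_2)^2$, which has negative real part by \eqref{disc}.

So $\Sigma_t$ maps to non-real points of $V$, hence to non-real points of
$U$, and these are detected. We obtain $v_1$ by substituting the new
quadruple in the six constant polynomials.
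\end{proof}

\subsection*{Step 5. Passing to $X$}

The sections of $\bigoplus\mathcal L_j$ over the part $\tau\neq\infty$ of $S$,
defined over $M^+$, form a free $M^+[\tau]$-module. Its quotient by $\tau$ is
the $M^+$-form of $\mathcal V$, because restriction to $\Sigma$ is surjective
over $M$. Choose a basis $\mathbf e$ of this module, and use it to identify
$\mathcal V$ with $M^s$. Then
\[
\mathfrak s(v)=\Bigl(v+\sum_{l\geq1}G_l(v,\bar v)\,\tau^l\Bigr)\cdot\mathbf e ,
\]
where the sum is finite and the $G_l$ are rational over $M$.

Fix $v_1$ as in Lemma \ref{boundary}, close enough to $v_0$. By Lemmas
\ref{weight} and \ref{lift} there is a weight $\mu$ with the following
properties.
\begin{enumerate}
\item[(a)] If $t\in\T$, $\mu(t)\neq0$ and $|v-v_1(t)|\leq|\mu(t)|$, then
$\mathfrak s_t(v)$ comes from a good system.
\item[(b)] If $t\in\Delta$, $\mu(t)\neq0$, $|v-v_1(t)|\leq2|\mu(t)|$ and
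$|\tau|\leq|\mu(t)|$, then $v\cdot\mathbf e$ detects every point of $S_t$ over
$\tau$.
\item[(c)] Near $\T$, the functions
$G_l(v_1+\mu\beta,\bar v_1+\bar\mu\beta')$ are holomorphic in
$|\beta|,|\beta'|<2$ and meromorphic in $t$, with poles only at zeros of
$\mu$.
\end{enumerate}
For (c) it suffices that $\mu$ be small and vanish to high order at finitely
many points of $\T$.

Fix $a<1$ so close to $1$ that all data are defined on $a\leq|t|\leq1/a$ and
that $\mu$ has no zeros in this annulus outside $\T$. Let $B$ be a
non-constant finite Blaschke product vanishing at all zeros of $\mu$ in the
open disc.

Consider the Banach algebra of series $\sum c_jt^j$ with norm
$\sum|c_j|a^j$. Let $\Pi_-$ and $\Pi_+$ be the projections onto the negative
and the non-negative powers. A series $\beta$ in the range of $\Pi_-$ is
holomorphic on $|t|>a$, and $\|\bar\beta\|\leq\|\beta\|$. For vectors of such
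series consider the equation
\[
\beta=-\Pi_-\Theta_k(\beta),\qquad
\Theta_k(\beta)=\mu^{-1}\sum_{l\geq1}B^{kl}\,
G_l(v_1+\mu\beta,\bar v_1+\bar\mu\bar\beta).
\]
On a small ball, the $G_l$ are bounded and Lipschitz in $\beta$. Since $|B|<1$
on $|t|=a$, the spectral radius formula gives $\|B^k\|\to0$. So for large $k$
the contraction principle gives a solution $\beta_k$. Both $\beta_k$ and
$\Theta_k(\beta_k)$ tend to zero.

Put $v=v_1+\mu\beta_k$. Then $\mathfrak s(v)$ is a real system on $S$,
meromorphic on $a<|t|<1/a$. Restrict it to the graph $\tau=B(t)^k$. On
$|t|=a$ its coordinate vector is
\begin{equation}\label{inside}
v_1+\mu\beta_k+\mu\,\Theta_k(\beta_k)=v_1+\mu\,\Pi_+\Theta_k(\beta_k).
\end{equation}
The right side and the basis $\mathbf e$ are meromorphic on $|t|<a$. Hence
the restricted system extends meromorphically over $\Delta$.

By admissibility, each member of $\mathfrak s(v)$ has the form
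$\sum_{l=0}^{2m}c_l\tau^l$. Here the $c_l$ are sections of a real algebraic
bundle $\Lambda$, and $\bar c_l=c_{2m-l}$. Since $\bar B=1/B$, the section
$\sum c_lB^{k(l-m)}$ is real. By reflection it is meromorphic over the whole
$t$-line, hence rational. Therefore $f_1,f_2$ restrict to a real rational map
\[
f:X\dashrightarrow\mathbb A^2 .
\]

\subsection*{Step 6. The map $f$ is separating for large $k$}

Let $S_t^\circ\subset S_t$ be the open set where $\tau\neq0,\infty$ and no
member of $\mathfrak s(v)$ vanishes. Let $\varphi_t=(f_1,f_2)$ on it. On $X$,
likewise, we only consider points where no member vanishes. A detected point
of this kind has a non-real image.

For large $k$ we have $|B^k|\leq|\mu|$ on $|t|\leq a$. By \eqref{inside} and
(b), the map $f$ takes no real value there, outside finitely many fibers. By
(a), for almost all $t\in\T$ only real points of $X_t$ have a real image. By
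symmetry, it remains to treat the annulus $a<|t|<1$.

By (b) and (c), a point of $S_t^\circ$ with real image satisfies
$|\tau|\geq\delta(t)$. Here $\delta$ is a positive continuous function on this
annulus that does not depend on $k$. Fix $a<a'<1$. The $G_l$ are bounded on
$a\leq|t|\leq a'$, so we may take $\delta$ bounded below there. For large $k$
we then have $|B|^{k-1}\leq\delta$ on $a<|t|\leq a'$.

The map $\varphi$ is generically finite over the field of meromorphic
functions on $a<|t|<1/a$. So it is finite and \'etale over the complement of
a curve $\mathcal D(t,\eta)=0$, for $t$ outside a discrete set. Let
$\eta\in\R^2$ be such that $\mathcal D(\cdot,\eta)$ is not identically zero.

The values of $1/\tau$ on $\varphi_t^{-1}(\eta)$ are the roots of a monic
polynomial with meromorphic coefficients. They have modulus one on $\T$ by
(a), and they are bounded by $1/\delta$ inside. So the coefficients have no
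poles on $a<|t|\leq1$. Consequently
\[
\max_{\varphi_t^{-1}(\eta)}\log\bigl|B(t)^{k-1}/\tau\bigr|
\]
is subharmonic. It is at most zero on $|t|=1$ and on $|t|=a'$, hence also in
between. Thus
\begin{equation}\label{bound}
|\tau|\geq|B(t)|^{k-1}
\end{equation}
on $\varphi_t^{-1}(\eta)$. The admitted values $\eta$ are dense in $\R^2$. So,
for $t$ outside a discrete set, \eqref{bound} holds at every point with real
image at which $\varphi_t$ is a local isomorphism. No point of the graph
$\tau=B(t)^k$ with $a<|t|<1$ and $B(t)\neq0$ satisfies \eqref{bound}.

The Jacobian of $\varphi_t$ does not vanish identically on the graph. To see
this, choose a general real point $(t_*,x_*,\tau_*)$ at which no member of
$\mathfrak s(v_1)$ vanishes. As $k\to\infty$, the graph contains real points
tending to it, and $\beta_k\to0$. At these points $\varphi_t$ is a local
isomorphism, by goodness.

We conclude that the non-real points of $X$ with real image lie in countably
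many analytic curves. There are none near the real points just chosen. Those
points are therefore isolated in their fibers, and $f$ is dominant.

The image of a complex curve meets $\R^2$ in a set of measure zero. If $f$
were \'etale at a non-real point with real image, the images of such points
would fill an open subset of $\R^2$. Hence $f$ is separating on its \'etale
locus. This proves Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
For $x\in H_2(X(\C),\Z/2)$ one has $x\cdot[X(\R)]=x\cdot\bar x$ (Arnold's
lemma). On an M-surface, conjugation acts trivially on homology modulo $2$.
So $[X(\R)]$ is the Wu class, which is the class of $K_X$, and (iv) gives (a).
Part (b) is (iv) for $\Pic X_\C=\Z h$, where $h$ is the hyperplane class.

In (c) the oriented real sphere $s$ satisfies $s^2=-2$ and $s\cdot h=0$, while
$h^2=4$. Neither $s^2=-2$ nor $(s+h)^2=2$ is divisible by $4$. So neither $s$
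nor $s+h$ is divisible by $2$, and (iv) fails.
\end{proof}

\end{document}
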